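\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Random infinite squarings without recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Addario-Berry and Leavitt proved that the squarings of rectangles associated
with a growing sequence of random planar maps converge almost surely, and that
the limit, which is the squaring of the uniform infinite $3$-connected planar
map, has exactly one point of accumulation. Their proof rests on the recurrence
theorem of Gurel-Gurevich and Nachmias, a tail bound for vertex degrees, and a
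packing theorem of He and Schramm. We give a short proof that uses none of
these. Its main step is an inequality for finite graphs, obtained by expanding
electrical potentials in an orthonormal basis.
\end{abstract}

\maketitle

\section{Introduction}

In his 2006 ICM address, Schramm \cite{Sch} asked for the scaling limit of
random planar maps and pointed to its predicted link with quantum gravity. To
study such a link one needs a canonical way of drawing a map in the plane. One
of the oldest is due to Brooks, Smith, Stone and Tutte \cite{BSST}: passing a
current through a finite rooted map $M$ produces a tiling $S(M)$ of a rectangle,
with one square for each non-root edge. Addario-Berry and Leavitt \cite{AL}
applied this construction to a growth procedure for random maps \cite{AB}, whose
limit is the uniform infinite $3$-connected planar map $G_\infty$, and obtained
the following result.

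\begin{theorem}[\cite{AL}, Theorem 1.1]\label{thm:main}
One can explicitly define random squarings of rectangles $(S_n,n\ge1)$, where
$S_n$ has $n$ squares, which converge almost surely in the Hausdorff distance to
a compact set $S_\infty$. The limit has the law of $S(G_\infty)$, and almost
surely it has exactly one point of accumulation.
\end{theorem}

The proof in \cite{AL} applies the recurrence theorem of Gurel-Gurevich and
Nachmias \cite{GN}, together with a degree estimate of Bender and Canfield
\cite{BC}, to $G_\infty$, to its dual and to its derived map. It then shows that
the contacts graph of the squares is one-ended and vertex-parabolic, in order to
invoke a theorem of He and Schramm \cite{HS}.\footnote{Benjamini \cite{Ben} has
recently given a shorter proof of the recurrence theorem. It still requires the
degree estimate, and it relies on the Spielman--Teng eigenvalue bound, which
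comes from circle packing.}

We show that all of this can be dispensed with. The coordinates of the squares
are the values of two potentials, one on vertices and one on faces, and the
theorem follows quickly once both are known to have a limit at infinity. That
fact needs neither recurrence nor planarity. If a large finite graph looks
one-ended locally, then it has a set $N$ of density $o(1/\ell)$ within distance
$O(\ell)$ of every vertex. Grounding $N$ splits the potential of a typical edge
into a part of squared $\ell^2$ norm $O(\ell)$ and a part of energy $o(1/\ell)$.
On a path somewhat longer than $\ell$, the first part is small somewhere and the
second is almost constant. The maximum principle does the rest. As no bound on
degrees is involved, we get a more general statement, whose terms are defined in
Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:general}
Let $M$ be an infinite random map which is a distributional local limit of
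uniformly rooted finite maps. Suppose that almost surely $M$ is $3$-connected,
and that $M$ and its dual are one-ended. Then almost surely $S(M)$ is a squaring
with exactly one point of accumulation, and $S(M_n)\to S(M)$ in the Hausdorff
distance for every sequence of finite maps $M_n$ converging locally to $M$.
\end{theorem}

The closest earlier work on limits of potentials concerns harmonic measure from
infinity. For \emph{recurrent} one-ended unimodular graphs, the existence of the
limit follows from the results on uniform spanning trees of Berestycki and van
Engelenburg \cite{BvE} and of van Engelenburg and Hutchcroft \cite{vEH}; see
\cite{AHNR} for planar maps. The argument of \cite{vEH} also exploits the
principle that linear volume growth forces two ends (see \cite{BH}), of which
our Lemma~\ref{lem:net} is a finite form. We use none of these results. Apart
from textbook facts, we quote only the finite tiling theorem of \cite{BSST} and
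the construction of the maps in \cite{AB}.

Section~\ref{sec:prelim} introduces the objects. In Section~\ref{sec:conv} we
prove that squarings converge whenever the limiting potentials have limits at
infinity. In Section~\ref{sec:onepoint} we show that they do, and that there are
infinitely many squares. Both theorems are deduced in Section~\ref{sec:proof},
and Section~\ref{sec:quest} lists some questions.

\section{Preliminaries: local limits, potentials, squarings and growth}
\label{sec:prelim}

\subsection{Terminology and local limits}
Graphs are connected and locally finite, and have at least one edge. Loops and
multiple edges are allowed, except in $3$-connected graphs. We write $B(u,r)$
for the subgraph induced by the vertices within distance $r$ of $u$. An infinite
graph is \emph{one-ended} if deleting a finite set of vertices always leaves a
single infinite component; this component then contains all but finitely many
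vertices. A function has \emph{limit $c$ at infinity} if, for each $\eps>0$, it
is within $\eps$ of $c$ outside a finite set.

A \emph{finite map} is a finite graph embedded in the sphere. Graphs and maps
are rooted at an oriented edge $\rho$, with tail $s$ and head $t$. They
\emph{converge locally} if, for each $r$, the ball $B(s,r)$ is eventually
isomorphic to that of the limit, as a rooted graph or map. An \emph{infinite
map} is always a local limit of finite maps, and its faces are required to have
finite degree. Thus if $M_n\to M$, any finite set of vertices, edges and faces
of $M$ may be identified with its copy in $M_n$ for large $n$, and the duals
converge as well. A random finite graph or map is \emph{uniformly rooted} if its
law is unchanged when the root is moved to a uniformly chosen oriented edge.
This property passes from a map to its dual.

\subsection{Potentials}
For a function $\phi$ on vertices and an edge $e$ oriented from $u$ to $v$, put
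$d\phi(e)=\phi(u)-\phi(v)$. For antisymmetric functions on oriented edges let
$\langle\theta,\theta'\rangle=\sum_e\theta(e)\theta'(e)$, with each edge taken
in one orientation, and let $\|\cdot\|$ be the associated norm. Applying
Cauchy--Schwarz along a geodesic gives
\begin{equation}\label{eq:cs}
|\phi(u)-\phi(v)|\le \sqrt{\dist(u,v)}\,\|d\phi\|.
\end{equation}
A function $y$ is a \emph{potential} of the oriented edge $e$ if
\begin{equation}\label{eq:pot}
\langle dy,d\phi\rangle=d\phi(e)\qquad\text{for all finitely supported }\phi.
\end{equation}
This is Kirchhoff's law for a unit current which enters at the tail of $e$ and
leaves at its head. In particular $y$ is harmonic at all other vertices. In a
finite graph, $y$ exists and is unique up to an additive constant. We use the
maximum principle in the following form.

\begin{fact}\label{fact:max}
Let $y$ be a potential of $\rho$. Every finite component of $\{y\ge c\}$ or of
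$\{y>c\}$ contains $s$, and every finite component of $\{y\le c\}$ or of
$\{y<c\}$ contains $t$.
\end{fact}
\begin{proof}
Let $C$ be a component of the first kind, other than the whole graph. Then
$dy>0$ on every edge leaving $C$, so
$\one_C(s)-\one_C(t)=\langle dy,d\one_C\rangle>0$. The other case is symmetric.
\end{proof}

\subsection{Squarings}\label{ssec:squaring}
A \emph{squaring} is what remains of a closed rectangle after removing disjoint
open squares whose union is dense in it. A \emph{point of accumulation} is a
point each of whose neighbourhoods meets infinitely many of these squares.

For a function $x$ on the faces of a map, let $dx(e)$ be its value to the right
of $e$ minus its value to the left; this is the operator $d$ of the dual graph.
Let $\chi$ equal $1$ on $\rho$, $-1$ on its reversal, and $0$ elsewhere. The
increments of a vertex function sum to zero around each face, so
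\begin{equation}\label{eq:orth}
\langle dx,dy\rangle=0
\end{equation}
whenever $x$ is a face function, $y$ is a vertex function, and one of them is
finitely supported. In a finite map, Euler's formula shows that these two
orthogonal spaces have complementary dimensions. Hence there is a unique pair
$(x,y)$ with
\begin{equation}\label{eq:pair}
dx+dy=\chi,\qquad y(t)=0,\qquad x(\text{face to the left of }\rho)=0.
\end{equation}
By \eqref{eq:orth}, $y$ is a potential of $\rho$, and $x$ is a potential of the
dual edge in the dual graph. Writing $R=y(s)$, we have
\begin{equation}\label{eq:R}
\|dy\|^2=R,\qquad \|dx\|^2=1-R,\qquad 0\le y\le R,\qquad 0\le x\le 1-R,
\end{equation}
the inequalities coming from Fact~\ref{fact:max}. If $R=0$ then $\chi=dx$ and
$\rho$ is a loop. If $R=1$ then $\chi=dy$ and $\rho$ is a bridge. The converses
are clear.

Suppose that $\rho$ is neither, and put $\lambda=(1-R)/R$. Then $y/R$ is the
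voltage created by a one volt battery between $s$ and $t$, and $\lambda$ is the
current through the rest of the map. For a non-root edge $e$ with endpoints
$u,v$ and adjacent faces $a,b$, define
\[
\sigma_e=R^{-1}\big([x(a),x(b)]\times[y(u),y(v)]\big),
\]
with the ends of each interval put in increasing order. Since $dx(e)=-dy(e)$,
this is a square, possibly of size zero. Let $S(M)$ be $[0,\lambda]\times[0,1]$
with the interiors of the $\sigma_e$ removed.

\begin{theorem}[\cite{BSST}]\label{thm:bsst}
If $M$ is a finite map whose root is neither a loop nor a bridge, then the
squares $\sigma_e$ have disjoint interiors and their union is
$[0,\lambda]\times[0,1]$.
\end{theorem}

Call an infinite map \emph{tame} if \eqref{eq:pair} has a solution such that
$\|dx\|$ and $\|dy\|$ are finite and $x,y$ have finite limits
$x_\infty,y_\infty$ at infinity. For a tame map we define $R$, $\lambda$,
$\sigma_e$ and $S(M)$ by the same formulas.

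This is the usual electrical definition. Indeed, Proposition~\ref{prop:conv}
below, applied to the balls of $M$ and of its dual, shows that $y$ and $x$ are
the limits of the potentials along an exhaustion. In particular the solution is
unique, and tameness is a measurable property.\footnote{On a recurrent graph, a
bounded function harmonic off $\{s,t\}$ is determined by its values at $s$ and
$t$. So there $y(v)/R$ is also the probability that random walk from $v$ hits $s$
before $t$, which is the alternative description of the voltage given in
\cite{AL}. We neither use this description nor reprove recurrence.}

\subsection{The growth procedure}
Addario-Berry \cite{AB} starts from the growing uniform binary trees of Luczak
and Winkler \cite{LW}. He closes the $n$th tree into a quadrangulation of a
hexagon by the bijection of Fusy, Poulalhon and Schaeffer \cite{FPS}, and adds a
diagonal of the hexagon. The result is the vertex--face incidence graph of a
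rooted map $G_n$ with $n+4$ edges. We need the following properties of this
explicit sequence.

\begin{theorem}[\cite{AB}, Sections 4 and 5]\label{thm:growth}
\leavevmode
\begin{enumerate}
\item[(a)] Almost surely, $G_n$ converges locally to an infinite $3$-connected
map $G_\infty$.
\item[(b)] A uniformly random rooted $3$-connected map with $n+4$ edges converges
locally in distribution to $G_\infty$.
\item[(c)] Almost surely, the vertex--face incidence graph $Q_\infty$ of
$G_\infty$ is locally finite. It arises from a binary tree $T_\infty$, consisting
of one infinite ray with finite trees attached, by identifying each leaf with an
internal node.
\end{enumerate}
\end{theorem}

As in \cite{AL}, the tree controls the number of ends.

\begin{fact}\label{fact:oneend}
Almost surely, $G_\infty$ and its dual are one-ended.
\end{fact}
\begin{proof}
The internal nodes of $T_\infty$ form a one-ended spanning tree of $Q_\infty$.
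Given a finite set $U$ of vertices of $G_\infty$, delete from $Q_\infty$ both
$U$ and the faces incident to $U$. All but finitely many vertices of $G_\infty$
remain joined to one another by paths in what is left. Replacing each visit to a
face by a walk along its boundary turns these into paths of $G_\infty-U$. For
the dual, exchange vertices and faces.
\end{proof}

\section{Convergence of the squarings}\label{sec:conv}

This section is deterministic. We approximate $x$ and $y$ by finitely supported
functions and transplant these to the finite maps. Pythagoras' theorem then
bounds the error, as in the hypercircle method of Prager and Synge \cite{PS}.

\begin{proposition}\label{prop:conv}
Let $M$ be a tame map, and let $M_n$ be finite maps converging locally to $M$.
Then the solutions $(x_n,y_n)$ of \eqref{eq:pair} on $M_n$ converge pointwise to
$(x,y)$, and \eqref{eq:R} holds on $M$. If the root of $M$ is neither a loop nor
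a bridge, then $S(M)$ is a squaring and $S(M_n)\to S(M)$ in the Hausdorff
distance.
\end{proposition}
\begin{proof}
For $\delta>0$ let $\tau_\delta(a)=\operatorname{sign}(a)\max(|a|-\delta,0)$,
and put $x^\delta=\tau_\delta(x-x_\infty)$ and
$y^\delta=\tau_\delta(y-y_\infty)$. These functions are finitely supported. We
have $|dy^\delta|\le|dy|$, and $dy^\delta\to dy$ pointwise as $\delta\to0$, so
$\|dy^\delta-dy\|\to0$ by dominated convergence. The same holds for $x$. Hence
\[
\eta_\delta:=\|\chi-dx^\delta-dy^\delta\|\to0\qquad\text{as }\delta\to0.
\]
For fixed $\delta$ and large $n$, we may regard $x^\delta$ and $y^\delta$ as
functions on $M_n$ without changing $\eta_\delta$. On $M_n$ we have
$\chi=dx_n+dy_n$, so \eqref{eq:orth} gives
\[
\|dx_n-dx^\delta\|^2+\|dy_n-dy^\delta\|^2=\eta_\delta^2 .
\]
Letting $n\to\infty$ and then $\delta\to0$, we find that $dx_n\to dx$ and
$dy_n\to dy$ pointwise, and that their norms converge too. With the
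normalization in \eqref{eq:pair}, this proves the first assertion.

Now assume that the root is neither a loop nor a bridge, so that $0<R<1$ as in
Section~\ref{ssec:squaring}. Then $0<R_n<1$ for large $n$, and
$\lambda_n\to\lambda$. Moreover, for each non-root edge $e$, the square
$\sigma_e^n$ of $M_n$ converges to $\sigma_e$. By Theorem~\ref{thm:bsst}, the
$\sigma_e$ therefore lie in $[0,\lambda]\times[0,1]$ and have disjoint
interiors. Their total area is $(\|dy\|^2-R^2)/R^2=\lambda$, so $S(M)$ is a
squaring.

Finally, write $M_\infty=M$ and fix $0<\eps<\min(1,\lambda)$. Choose a finite
set $F$ of edges whose squares have positive size and total area greater than
$\lambda-\eps^2$. For all large $n\le\infty$, we have $\lambda_n>\eps$, and the
squares $\sigma^n_e$ with $e\in F$ have positive size and cover all of
$[0,\lambda_n]\times[0,1]$ except an area less than $\eps^2$. Let
$\Gamma_n\subset S(M_n)$ be the union of their boundaries. Any $z\in S(M_n)$
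lies in an $\eps\times\eps$ box inside the rectangle, and this box must meet one
of these squares. Since $z$ is not interior to that square, it is within $2\eps$
of $\Gamma_n$. As $\Gamma_n\to\Gamma_\infty$, the Hausdorff distance between
$S(M_n)$ and $S(M)$ has upper limit at most $4\eps$.
\end{proof}

The last paragraph also shows that $S(M)$ is the closure of the union of the
boundaries of its squares.

\section{A single point of accumulation}\label{sec:onepoint}

In a tame map, every neighbourhood of the point
\begin{equation}\label{eq:Z}
Z=R^{-1}(x_\infty,y_\infty)
\end{equation}
contains all but finitely many of the $\sigma_e$, because vertices and faces
have finite degree. So $Z$ is the only possible point of accumulation, and two
things remain to be proved.

\begin{proposition}\label{prop:infinite}
A tame, one-ended, $3$-connected map has infinitely many squares of positive
size.
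\end{proposition}

\begin{proposition}\label{prop:tame}
Let $M$ be an infinite random map which is a distributional local limit of
uniformly rooted finite maps. If $M$ and its dual are almost surely one-ended,
then $M$ is almost surely tame.
\end{proposition}

The first is a variant of the $K_{3,3}$ argument familiar from proofs of Tutte's
spring theorem \cite{Tut}.

\begin{proof}[Proof of Proposition~\ref{prop:infinite}]
Call a vertex \emph{active} if it meets an edge with $dy\ne0$, and suppose that
only finitely many are active. Deleting them leaves a component $C$ which
contains all but finitely many vertices. Let $W$ be the set of vertices outside
$C$ with a neighbour in $C$. These are active, and $y$ takes a constant value
$c$ on $C\cup W$.

We claim that $0<c<R$. Recall that $0\le y\le R$. If $c=R$, then by harmonicity
the value $R$ propagates along a path from $C$ to $t$ which avoids $s$,
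contradicting $y(t)=0$. The case $c=0$ is symmetric.

The sets $\{y>c\}\ni s$ and $\{y<c\}\ni t$ are finite, so they are connected by
Fact~\ref{fact:max}. The set $W$ contains neither $s$ nor $t$ and separates them
from $C$, so $|W|\ge3$. At each vertex of $W$ the function $y$ is harmonic and
differs from $c$ at some neighbour. Hence that vertex has neighbours in each of
the disjoint connected sets $\{y>c\}$, $\{y<c\}$ and $C$. This gives a $K_{3,3}$
minor in a planar graph, a contradiction.
\end{proof}

For Proposition~\ref{prop:tame} we need two lemmas on arbitrary finite graphs.
Given an oriented edge $e$ with potential $y_e$, let
\[
\omega_L(e)=\max\{y_e(u)-y_e(v):
u,v\text{ at distance at least $L$ from the tail of }e\},
\]
with $\omega_L(e)=0$ if there are no such vertices. The next lemma is the heart
of the proof. The computation in \eqref{eq:g} is the one behind Foster's theorem
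\cite{Fos} on the sum of edge resistances.

\begin{lemma}\label{lem:osc}
For every finite graph with vertex set $V$, every nonempty $N\subset V$ and
every integer $L\ge1$,
\[
\sum_e\omega_L(e)^2\le
16\Big(\frac1L\sum_{u\in V}\dist(u,N)+L\,(|N|-1)\Big),
\]
where the sum on the left is over oriented edges.
\end{lemma}
\begin{proof}
Fix $o\in N$. The functions vanishing at $o$ form a Euclidean space with inner
product $\langle d\phi,d\psi\rangle$. Take an orthonormal basis $(\phi_i)$ of
the subspace of functions vanishing on $N$, and complete it to an orthonormal
basis of the whole space by adding $|N|-1$ functions $(\psi_j)$. Normalize
$y_e(o)=0$. By \eqref{eq:pot},
\[
y_e=f_e+g_e,\qquad\text{where}\quad
f_e=\sum_i d\phi_i(e)\,\phi_i,\quad g_e=\sum_j d\psi_j(e)\,\psi_j .
\]
Since each edge has two orientations,
\begin{equation}\label{eq:g}
\sum_e\|dg_e\|^2=\sum_j\sum_e d\psi_j(e)^2=2(|N|-1).
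\end{equation}
For $u\in V$, let $\Phi=\sum_i\phi_i(u)\phi_i$. This function vanishes on $N$,
so \eqref{eq:cs} gives $\|d\Phi\|^2=\Phi(u)\le\sqrt{\dist(u,N)}\,\|d\Phi\|$.
Also $f_e(u)=d\Phi(e)$. Therefore
\begin{equation}\label{eq:f}
\sum_e f_e(u)^2=2\|d\Phi\|^2\le2\dist(u,N).
\end{equation}

Now fix $e$, call its tail $s$ and its head $t$, and set
\[
a_e=\Big(\frac1L\sum_{v\in V}f_e(v)^2\Big)^{1/2},\qquad
b_e=\sqrt L\,\|dg_e\|.
\]
Let $\dist(s,u)\ge L$. By Fact~\ref{fact:max}, there is a simple path from $s$
to $u$ on which $y_e\ge y_e(u)$. Among its first $L$ vertices there is one, say
$v$, with $|f_e(v)|\le a_e$. Since $\dist(s,v)\le L$, we also have
$|g_e(v)-g_e(s)|\le b_e$ by \eqref{eq:cs}. Thus
\[
y_e(u)\le y_e(v)\le g_e(s)+a_e+b_e .
\]
Likewise there is a simple path from $t$ to $u$ on which $y_e\le y_e(u)$. It has
at least $L$ vertices, and the first $L$ are within distance $L$ of $s$. This
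gives $y_e(u)\ge g_e(s)-a_e-b_e$. Hence
$\omega_L(e)^2\le4(a_e+b_e)^2\le8(a_e^2+b_e^2)$. Sum over $e$ and use
\eqref{eq:g} and \eqref{eq:f}.
\end{proof}

One-endedness enters through the choice of $N$. Call a vertex $u$ a
\emph{$(K,\ell)$-neck} if there are a simple path $u_{-\ell},\dots,u_\ell$ with
$u_0=u$, and a set $X$ of at most $K$ vertices of $B(u,\ell)$, such that the
halves $u_{-\ell},\dots,u_{-1}$ and $u_1,\dots,u_\ell$ lie in different
components of $B(u,\ell)-X$. This property depends only on $B(u,\ell)$.

A witness for $\ell+1$ restricts to a witness for $\ell$, and there are finitely
many witnesses for each $\ell$. So if $u$ is a $(K,\ell)$-neck for arbitrarily
large $\ell$, K\"onig's lemma yields two infinite rays separated by at most $K$
vertices. Consequently,
\begin{equation}\label{eq:neck}
\text{a vertex of a one-ended graph is a $(K,\ell)$-neck for only finitely many
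$\ell$,}
\end{equation}
for each fixed $K$.

\begin{lemma}\label{lem:net}
For all integers $K,\ell\ge1$, every finite graph has a set $N$ of vertices such
that $\dist(u,N)\le4\ell$ for all $u\in V$, and
\[
\ell\,(|N|-1)\le\#\{(K,\ell)\text{-necks}\}+|V|/K .
\]
\end{lemma}
\begin{proof}
Let $N$ be a maximal set of vertices at mutual distances greater than $4\ell$.
The first property follows from maximality, and for the second we may assume
$|N|\ge2$. Then each $w\in N$ starts a geodesic $w=u_0,\dots,u_{3\ell}$. For
$\ell\le j\le2\ell$, the sphere of radius $j$ around $w$ separates
$u_{j-\ell},\dots,u_{j-1}$ from $u_{j+1},\dots,u_{j+\ell}$. So either $u_j$ is a
$(K,\ell)$-neck, or this sphere has more than $K$ vertices. It follows that
\[
\ell\le\#\{(K,\ell)\text{-necks in }B(w,2\ell)\}+|B(w,2\ell)|/K .
\]
The balls $B(w,2\ell)$ for $w\in N$ are disjoint, so summing over $w$ finishes
the proof.
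\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
Let $H_n$ be uniformly rooted finite maps converging in distribution to $M$, and
let $(x_n,y_n)$ solve \eqref{eq:pair} on $H_n$. Fix an integer $A\ge1$ and put
$K=A^2$. By \eqref{eq:neck}, we can choose $\ell$ so that $s$ is a
$(K,\ell)$-neck of $M$ with probability less than $A^{-2}$. The corresponding
probability $p_n$ for $H_n$ is then less than $A^{-2}$ for large $n$.

Apply Lemma~\ref{lem:osc} to $H_n$, with $L=A\ell$ and the set $N$ from
Lemma~\ref{lem:net}. Divide by the number of oriented edges and take
expectations. Every vertex is the tail of some oriented edge, and $H_n$ is
uniformly rooted, so for large $n$ we obtain
\begin{equation}\label{eq:flat}
\E\,\omega_L(\rho)^2\le
16\Big(\frac{4\ell}{L}+\frac{L}{\ell}\Big(p_n+\frac1K\Big)\Big)\le\frac{96}{A}.
\end{equation}

The functions $x_n$ and $y_n$ take values in $[0,1]$, so the marked maps
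$(H_n,x_n,y_n)$ are tight for local convergence with pointwise convergence of
marks. Passing to a subsequence and using Skorokhod's representation theorem, we
may assume that they converge almost surely to some $(M,x,y)$. The limit
satisfies \eqref{eq:pair}, and $\|dx\|^2+\|dy\|^2\le1$ by Fatou's lemma.

Let $\Omega_L$ be the supremum of $y(u)-y(v)$ over vertices $u,v$ of $M$ at
distance at least $L$ from $s$. Fatou's lemma and \eqref{eq:flat} give
$\E\,\Omega_L^2\le96/A$ for the above $L$. Since $A$ is arbitrary and $\Omega_L$
decreases with $L$, almost surely $\Omega_L\to0$. That is, $y$ has a limit at
infinity. The same argument, applied to the dual graphs, shows that $x$ does
too.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:proof}

Let $M$ be as in Theorem~\ref{thm:general}. It is almost surely tame by
Proposition~\ref{prop:tame}, and its root is neither a loop nor a bridge by
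$3$-connectivity. By Proposition~\ref{prop:conv}, $S(M)$ is a squaring, and it
is the limit of $S(M_n)$ whenever $M_n\to M$. It has infinitely many squares by
Proposition~\ref{prop:infinite}, and they converge to the point $Z$ of
\eqref{eq:Z}. This proves Theorem~\ref{thm:general}.

A uniformly random rooted $3$-connected map of given size is uniformly rooted.
So Theorem~\ref{thm:growth} and Fact~\ref{fact:oneend} allow us to apply
Theorem~\ref{thm:general} to $G_\infty$ and the sequence $(G_n)$. Almost surely,
$S(G_n)$ converges to the compact set $S_\infty=S(G_\infty)$, which has exactly
one point of accumulation.

Only the indexing remains. The squaring $S(G_n)$ has $n+3$ squares, one for each
non-root edge, so we set $S_n=S(G_{n-3})$. This is the sequence of \cite{AL} up
to a shift. For the finitely many $n$ for which it may be undefined, let $S_n$
be a row of $n$ unit squares.\footnote{Squares of size zero can also be excluded
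from the count. A square can be cut into any number $j\ge6$ of squares: a border
of equal squares along two sides gives every even $j\ge4$, and quartering one
piece adds three. If $S(G_n)$ has $k\le n+3$ squares of positive size, cut a
smallest one into $n+9-k$ pieces, and call the result $S_{n+8}$. It has exactly
$n+8$ squares of positive size. The limit is unchanged, because $S_\infty$ has
arbitrarily small squares, so the side of the square being cut tends to zero.}
This proves Theorem~\ref{thm:main}. \qed

\section{Further questions}\label{sec:quest}

\begin{enumerate}
\item Lemma~\ref{lem:osc} turns any bound on the size of nets into a rate of
convergence of the squares to $Z$. For $G_\infty$, how quickly does $\Omega_L$
really decay?
\item The law of $Z$ is asked for in \cite{AL}. By \eqref{eq:Z}, its coordinates
are the values at infinity of two dual voltages. Can their moments be expressed
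through sums over edges of the kind used in Lemma~\ref{lem:osc}?
\item Lemmas~\ref{lem:osc} and~\ref{lem:net} do not use planarity. Can they be
adapted to one-ended unimodular graphs that are not given as limits of finite
graphs, so as to give a short proof of the main result of \cite{vEH}?
\end{enumerate}

\end{document}
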